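\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\title{Subadjunction in codimension 2 in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjunction, log canonical center, wild ramification}

\begin{document}

\begin{abstract}
We extend Kawamata's subadjunction theorem for centers of codimension 2 to excellent schemes of any dimension and characteristic, under a numerical condition on the transversal singularity. The condition is sharp: every numerical type which violates it occurs along a minimal center which is not log canonical.
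\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,D)$ be an LC (log canonical) pair and $W$ an LC center. A subadjunction theorem expresses $(K_X+D)|_W$ as a log canonical divisor on $W$ and controls the singularities of the resulting pair. Kawamata \cite{K1} proved such a theorem over $\mathbb C$ when $X$ is KLT and $W$ is a minimal center of codimension 2. He found canonical effective $\Q$-divisors $M_W$ and $D_W$ with $(K_X+D)|_W\sim_\Q K_W+M_W+D_W$, and for affine $X$ he moved $M_W$ so as to obtain a KLT pair. In characteristic zero these restrictions were removed in \cite{K2}, \cite{FG}, \cite[Corollary 7.3]{FH} (using \cite{PS}), and finally \cite{BFMT}.

Much less is known in characteristic $p$. Schwede \cite{S} proved an analogue for centers of $F$-purity. For LC centers the best result known to us is that of Das and Hacon \cite{DH}, which builds on \cite{CTX}. It treats a minimal center which is a curve on a $\Q$-factorial KLT threefold, for $p>\max\{5,2/\delta\}$, where $\delta$ bounds the coefficients of the different from below. In that case $W$ is smooth. When $\dim W\ge2$ one has to control all the divisors over $W$, and wild ramification along any one of them can make the pair fail to be LC.

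In this paper we determine, in terms of the numerical type of the transversal singularity, when Kawamata's theorem survives. Throughout, $X$ is a normal, integral, separated, noetherian and excellent scheme with a dualizing complex. The terms LC and KLT refer to all divisors over $X$, as in \cite{Ko1}. An \emph{LC place} is a divisor of log discrepancy $0$, and an LC center is \emph{minimal} if it contains no other.

Let $W$ be an LC center of codimension 2 with function field $K$. An LC place $E$ with center $W$ gives a regular projective curve $C$ over $K$, with function field $k(E)$, and a different $D_C=\sum_jd_jP_j$ on it. We call $E$ a \emph{conic place} if $H^0(C,\OO_C)=K$ and $\deg D_C=2$. Such a place exists if $X$ is KLT at the generic point of $W$ (Lemma \ref{conic}). Its \emph{type} is the list $(d_j,n_j)_j$, where $n_j=[k(P_j):K]$. Thus $d_j\in\Q\cap(0,1]$ and $\sum_j d_jn_j=2$. We call the type \emph{$p$-tame} if
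\[
\sum_j d_jr_j\ge1,\qquad\text{where $r_j\in\{0,\dots,p-1\}$ is the remainder of $n_j$ modulo $p$.}
\]

\begin{theorem}\label{main}
Let $D$ be an effective $\Q$-divisor such that $(X,D)$ is LC, $W$ an LC center of codimension $2$, and $\nu:V\to W$ the normalization. Assume that $X$ is KLT at the generic point of $W$, and that there is a conic place over $W$ whose type is $p$-tame for every residue characteristic $p>0$ of $W$.

\textup{(1)} There are canonically determined effective $\Q$-divisors $M_V$ and $D_V$ on $V$ with
\[
\nu^*(K_X+D)\sim_\Q K_V+M_V+D_V.
\]
The divisor $M_V$ is determined by $V$ and the germ of $(X,D)$ at the generic point of $W$.

\textup{(2)} There is an effective $\Q$-divisor $\mathcal M\sim_\Q M_V\times\A^1$ on $V\times\A^1$ such that $(V\times\A^1,\mathcal M+D_V\times\A^1)$ is LC, and KLT if $W$ is minimal. In particular, if $K_V$ is $\Q$-Cartier, then $V$ is LC, and KLT if $W$ is minimal.

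\textup{(3)} Let $X$ be a variety over an algebraically closed field of characteristic $p>0$. Assume either that \textup{(a)} log resolutions exist in dimension $\dim W$, as they do if $\dim X\le5$, or that \textup{(b)} $W$ is minimal and $(X,D)$ has a log resolution. Then there is an effective $\Q$-divisor $M'_V\sim_\Q M_V$ such that $(V,M'_V+D_V)$ is LC, and KLT if $W$ is minimal.
\end{theorem}

\begin{corollary}\label{cor}
Let $p$ be the smallest positive residue characteristic of $W$. The tameness assumption in Theorem \ref{main} holds if every component of $D$ containing $W$ has coefficient greater than $2/p$.
\end{corollary}

For instance, $p\ge3$ suffices for reduced $D$, and $p\ge5$ for standard coefficients. Tameness itself is much weaker than the condition of the corollary. The type $(\frac12,1),(\frac12,1),(\frac1p,p)$ is $p$-tame, although its last point may be wildly ramified or inseparable. Our second theorem says that no further type can be allowed.

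\begin{theorem}\label{converse}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $(d_j,n_j)_j$ be any list with $d_j\in\Q\cap(0,1]$, $n_j\in\mathbb Z_{>0}$ and $\sum d_jn_j=2$ which is not $p$-tame. Then there are a KLT affine variety $X$ over $k$, an LC pair $(X,D)$, and a minimal LC center $W$ of codimension $2$ with a conic place of this type, such that $W$ is normal, $K_W$ is Cartier, and $W$ is not LC. Moreover $X$ is smooth at the generic point of $W$, and the coefficients of $D$ are the $d_j$.
\end{theorem}

No effective boundary makes such a $W$ log canonical. The type $(2/p,p)$ shows that the bound in Corollary \ref{cor} is optimal for every $p$. The normalization in Theorem \ref{main} is needed because even PLT centers can be non-normal \cite{B}.

Parts (1) and (2) of Theorem \ref{main} are unconditional. The resolution hypothesis in (3) serves only to pass from the family $\mathcal M$ to an average of its members. Proofs of resolution in positive characteristic have been announced (see \cite{JS}), but we do not rely on them.

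We define $M_V$ by the products of logarithmic forms introduced in \cite{K1}. Their symmetric functions replace the moduli space of pointed curves, so no covering of $V$ is needed. The main step is Theorem \ref{key}. It shows that tameness places a semistable model of $(C,D_C)$, over any valuation of $K$, at a monomial valuation defined over a tame extension.

\section{Proof of the main theorem}

We first fix a notation for log discrepancies. A normal integral scheme of finite type over $X$, not necessarily dominant, has a canonical sheaf induced by the dualizing complex of $X$. Its generic stalk $\omega_L$ depends only on the function field $L$. A \emph{divisorial valuation} of $L$ is a valuation $v=c\ord_F$, where $c\in\Q_{>0}$ and $F$ is a prime divisor on such a scheme. Extensions of divisorial valuations to finite field extensions are divisorial, and so are their non-trivial restrictions to smaller function fields (Zariski and Abhyankar, cf.\ \cite[2.22]{Ko1}). An \emph{extension} of $v$ always restricts to $v$ itself, not to a multiple. For $0\ne\theta\in\omega_L^{\otimes n}$ we put
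\[
a_v(\theta)=c\Bigl(1+\frac1n\ord_F\theta\Bigr).
\]
If $\theta$ generates $\OO_Y(n(K_Y+B))$ at the center of $v$, this is the log discrepancy $a(v;Y,B)$.

If $L'/L$ is finite separable and $v'$ extends $v$, the Hurwitz formula gives
\begin{equation}\label{hur}
a_{v'}(\theta)\ge a_v(\theta),\quad\text{with equality if $v'/v$ is tamely ramified.}
\end{equation}
Next let $w$ be a divisorial extension of $v$ to $L(z)$, and $F$ the closed fiber of $\PP^1_{\OO_v}$. If $\varpi$ is a uniformizer and $\theta_0$ generates $\omega_{\OO_v}$, then $\varpi^{-1}\theta_0\otimes dz/z$ generates the log canonical sheaf of the normal crossing pair $(\PP^1_{\OO_v},F+\{0\}+\{\infty\})$. Hence
\begin{equation}\label{tor}
a_w\bigl(\theta\otimes(dz/z)^n\bigr)=a_v(\theta)+a(w;\PP^1_{\OO_v},F+\{0\}+\{\infty\})\ge a_v(\theta).
\end{equation}
Equality holds if $w$ is \emph{monomial}, that is, if $w(\sum c_iz^i)=\min_i(v(c_i)+i\rho)$ for some $\rho\in\Q$.

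Let $\eta$ be the generic point of $W$ and $S=\Spec\OO_{X,\eta}$. We assume that $(X,D)$ is LC and $S$ is KLT. We use log resolutions of excellent surfaces freely.

\begin{lemma}\label{conic}
\textup{(1)} For every LC place with center $W$, the divisor $D_C$ is effective with coefficients at most $1$.

\textup{(2)} There is a conic place with the following property: if $p$ is a prime and all components of $D$ through $\eta$ have coefficients greater than $2/p$, then $n_j<p$ for all $j$.
\end{lemma}

\begin{proof}
The singularity $S$ is rational \cite[2.28]{Ko1}. So every normal surface proper and birational over $S$ is $\Q$-factorial, and any set of its exceptional curves can be contracted \cite[1.2, 17.1, 27.1]{L}.

(1) The upper bound is clear on a log resolution. After contracting all exceptional curves but $C$, we see that $D_C$ is the different of an effective divisor. So it is effective \cite[4.5]{Ko1}.

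(2) Take a log resolution of $(S,D)$ containing an exceptional LC place. On each model let $\Gamma$ denote the reduced exceptional divisor and $\tilde D$ the strict transform of $D$. The $(K+\Gamma+\tilde D)$-MMP over $S$ contracts exactly the exceptional curves which are not LC places, and ends with a DLT pair. We continue with the $(K+\Gamma)$-MMP. Since $S$ is KLT, it contracts all the remaining curves, one at a time. Its last step $T\to S$ contracts an LC place $C$ such that $(T,C)$ is PLT and $(K_T+C)\cdot C<0$. The curve $C$ is regular \cite[2.31]{Ko1}.

On a log resolution $h:Y\to T$ write $K_Y+C+B=h^*(K_T+C)$. Then $\lceil-B\rceil$ is effective and exceptional, and
\[
\lceil-B\rceil-C=K_Y+\{B\}-h^*(K_T+C).
\]
The relative Kawamata--Viehweg vanishing theorem holds for birational morphisms of excellent surfaces \cite[10.4]{Ko1}. Hence $\OO_{X,\eta}\to H^0(C,\lceil-B\rceil|_C)$ is surjective, and $H^0(C,\OO_C)=K$. As $\deg K_C<0$, we get $\deg K_C=-2$ and $\deg D_C=2$.

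Let $\delta_i>2/p$ be the coefficients of $D$ at $\eta$. By \cite[3.36, 3.45]{Ko1}, each $d_j$ has the form $1-\frac1\ell+\frac1\ell\sum k_i\delta_i$ with integers $\ell\ge1$ and $k_i\ge0$, and some $k_i$ is positive if and only if $P_j\in\Supp\tilde D$. For such a point $d_j>2/p$, hence $n_j<p$. At least one such point exists, because $S$ is KLT and $(S,D)$ is not. Any other $P_j$ therefore satisfies $d_j\ge\frac12$ and $d_jn_j<2-2/p$. So $n_j<4-4/p\le p$.
\end{proof}

This proves Corollary \ref{cor}. From now on $E$ is a conic place as in Theorem \ref{main}.

The curve $C$ is a regular plane conic, so it is smooth if $\operatorname{char}K\ne2$. If $\operatorname{char}K=2$, tameness gives a point of odd degree, and $C\cong\PP^1_K$ by Riemann--Roch. If $P_j$ is inseparable over $K$, then $r_j=0$ and $d_jn_j\le2-\sum_id_ir_i\le1$. Hence the pull-back $\bar D$ of $D_C$ to $C_{\bar K}\cong\PP^1_{\bar K}$ has coefficients at most $1$. The \emph{weight} of a subset of $C(\bar K)$ is the sum of the coefficients of $\bar D$ on it.

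Let $m$ be the least positive even integer such that $mD_C$ is integral, and let $\omega$ generate $H^0(C,m(K_C+D_C))$. As in \cite{K1}, let $\mathcal J$ be the set of sequences $J=(Q_1,Q_1',\dots,Q_m,Q_m')$ in $C(\bar K)$ with $Q_i\ne Q_i'$ and $\sum(Q_i+Q_i')=m\bar D$. Define $\lambda_J\in\bar K^*$ by
\[
\omega_J=\prod_{i=1}^m\frac{dg_i}{g_i}=\lambda_J\,\omega,\qquad\dv g_i=Q_i-Q_i'.
\]
Let $N=\#\mathcal J$, and let $e_1,\dots,e_N$ be the elementary symmetric functions of the $\lambda_J$.

\begin{lemma}\label{forms}
\textup{(1)} If $C(\bar K)$ is partitioned into classes of weight at most $1$, there is a $J\in\mathcal J$ such that $Q_i$ and $Q'_i$ lie in different classes for every $i$. In particular $\mathcal J\ne\emptyset$.

\textup{(2)} If $q$ is sufficiently divisible, then $s_i=e_i^{q/i}$ lies in $K$ for all $i$, and $s_N\neq0$. For a divisorial valuation $v$ of $K$ and any extension $\bar v$ to $\bar K$,
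\[
\mu(v):=\frac1{mq}\min_iv(s_i)=\frac1m\min_J\bar v(\lambda_J).
\]
\end{lemma}

\begin{proof}
(1) List the $2m$ points of $m\bar D$ class by class, and pair the $i$-th with the $(m+i)$-th.

(2) The group $\operatorname{Aut}(\bar K/K)$ permutes the $\lambda_J$, so the $e_i$ are purely inseparable over $K$. The Newton polygon of $\prod_J(T-\lambda_J)$ gives $\min_i\bar v(e_i)/i=\min_J\bar v(\lambda_J)$.
\end{proof}

We fix such a $q$, divisible by $2\cdot N!$ and such that $n(K_X+D)$ is Cartier for $n=mq$. Let $\Omega$ generate $\OO_X(n(K_X+D))$ at a point $x\in W$. Its residue along $E$ has divisor $-nD_C$ on $C$, so
\[
\res_E\Omega=\xi\otimes\omega^q\qquad\text{with }\xi\in\omega_K^{\otimes n}.
\]
For a divisorial valuation $v$ of $K$ with center $x$ we set
\[
\alpha(v)=a_v(\xi)-\mu(v).
\]
This number does not depend on $q$, $\Omega$ or $\omega$. With $P$ running over the prime divisors of $V$ and $s\in K^*$, we define
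\[
D_V=\sum_P(1-\alpha(\ord_P))P,\qquad M(s)=\sum_P\Bigl(\frac1n\ord_Ps-\mu(\ord_P)\Bigr)P,\qquad M_V=M(s_N).
\]
The divisor $M_V$ is effective and depends only on $V$ and $(C,D_C)$. Where $\Omega$ is a generator we have $\dv(\xi/s)=-n(M(s)+D_V)$. Therefore $\Omega\mapsto\xi/s$ defines an isomorphism
\begin{equation}\label{iso}
\nu^*\OO_X(n(K_X+D))\cong\OO_V(n(K_V+M(s)+D_V)),
\end{equation}
and
\begin{equation}\label{disc}
a(v;V,M(s)+D_V)=\alpha(v)-\frac1n\bigl(v(s)-\min_iv(s_i)\bigr).
\end{equation}

The next lemma is a two-dimensional case of Koll\'ar's method of $\PP^1$-links \cite[Chapter 4]{Ko1}.

\begin{lemma}\label{indep}
Suppose that $E$ is not the only LC place with center $W$. Then $M_V=0$. If $E'$ is any LC place with center $W$ and $y$ is a point of coefficient $1$ in its different $D_{C'}$, then $k(y)/K$ is separable and $\res_y\res_{E'}\Omega=\xi/s_N$.

Consequently $M_V$ and $D_V$ do not depend on the choice of $E$.
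\end{lemma}

\begin{proof}
We claim that the pairs $(k(y),\res_y\res_{E'}\Omega)$ are all isomorphic over $K$. Suppose first that $D_{C'}$ has two points of coefficient $1$. It is effective of degree at most $2$ over $K'=H^0(C',\OO_{C'})$. Hence $(C',D_{C'})\cong(\PP^1_{K'},\{0\}+\{\infty\})$ and $\res_{E'}\Omega=\xi'\otimes(dz/z)^n$. As $n$ is even, both points give $(K',\xi')$. Next, at a point where two LC places meet on a log resolution of $(S,D)$, the two iterated residues agree. Finally, the exceptional LC places on a log resolution form a connected curve. This is the connectedness theorem, which follows on $S$ from the vanishing theorem used above. The claim follows, and we also see that $D_C$ has a point $y$ of coefficient $1$.

We compute at this point. It is separable, because $\bar D$ has coefficients at most $1$. A geometric point over $y$ occurs in each of the $m$ pairs of every $J$, so $\omega_J$ has residue $\pm1$ there. Hence $\lambda_J=\pm(\res_y\omega)^{-1}$ for all $J$. This gives $M_V=0$, $s_N=(\res_y\omega)^{-q}$, and the formula. The last assertion follows because $D_V=-\frac1n\dv(\xi/s_N)$ locally.
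\end{proof}

The conductor argument in the following proof is of the kind used by Witaszek \cite[Sections 2 and 3]{W}.

\begin{lemma}\label{eff}
$D_V$ is effective.
\end{lemma}

\begin{proof}
Let $P\in V$ be a point of codimension 1, $x=\nu(P)$, and $\Omega$ a generator at $x$. Then $\dim\OO_{X,x}=3$. We use the following theorem of Koll\'ar \cite[Theorem 9, Corollary 10]{Ko2}, valid in all characteristics: an excellent three-dimensional LC pair has a proper birational crepant model $(Y,D_Y)$ which is DLT with $D_Y\ge0$. We apply it over $\Spec\OO_{X,x}$.

Suppose that $E$ is not a divisor on $Y$. Then its center is a point $y$ of codimension 2 at which two components $S_1,S_2$ of $\lfloor D_Y\rfloor$ cross normally. We have $K\subset k(y)\subset H^0(C,\OO_C)=K$. Lemma \ref{indep}, applied to the blow-up of $y$, gives $M_V=0$ and $\res_y\res_{S_1}\Omega=\xi/s_N$. So near $P$ the divisor $D_V$ is obtained by taking the different twice, first on the normalization of $S_1$ and then on the normalization of the closure of $y$. It is therefore effective.

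Suppose that $E$ is a divisor on $Y$. Choose a prime divisor $F$ over $P$ on the normalization of $E$. Let $R$ be its local ring and $\OO=\OO_{V,P}$. As the different is effective, $\ord_F(\xi\otimes\omega^q)\le0$. The map $\OO\to R$ is flat and Gorenstein. So $\omega_{R/\OO}$ commutes with base change and is generated by one rational $1$-form $\tau$ on $C$.

Take a finite extension $K'/K$ over which all points of $\bar D$ are rational, and a discrete valuation ring $\OO'\subset K'$ over $\OO$. Let $R'$ be a localization of the normalization of the domain $R\otimes_\OO\OO'$ which dominates $R$ and $\OO'$. Let $w'$ be its valuation, scaled to extend $\ord_P$. Duality for the normalization gives $\omega_{R'/\OO'}\subset R'\tau$. If $g$ is a coordinate on $C_{K'}\cong\PP^1_{K'}$, then $dg/g\in\omega_{R'/\OO'}$ by \eqref{tor}. Hence $w'(\omega_J/\tau^m)\ge0$ for all $J$, that is, $w'(\omega/\tau^m)\ge-m\mu(\ord_P)$. Since $\omega_R=\omega_\OO\otimes\omega_{R/\OO}$, we obtain
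\[
0\ge\ord_P\xi+q\,w'(\omega/\tau^m)\ge\ord_P\xi-n\mu(\ord_P).
\]
The right hand side is $-n$ times the coefficient of $P$ in $D_V$.
\end{proof}

So far tameness has been used only to know that $C$ is smooth and that $\bar D$ has coefficients at most $1$. Its full strength enters now.

\begin{theorem}\label{key}
Every divisorial valuation $v$ of $K$ centered on $W$ has a divisorial extension $w$ to $K(C)$ such that
\[
a_w(\xi\otimes\omega^q)\le\alpha(v).
\]
\end{theorem}

\begin{proof}
Let $p$ be the residue characteristic of $v$. Fix an extension $\bar v$ to $\bar K$, and let $K^r\subset K^{\rm sep}$ be the fixed field of its wild inertia group. Every finite subextension of $K^r/K$ is tamely ramified at $\bar v$. Let $\Sigma$ be the set of $K^r$-rational points of $\Supp\bar D$.

If $p=0$, then $K^r=\bar K$ and $\Sigma$ has weight $2$. If $p>0$, every finite extension of $K^r$ has degree a power of $p$. So $P_j$ splits over $K^r$ into distinct points whose degrees are powers of $p$ with sum $n_j$. At least $r_j$ of them have degree 1. In both cases \emph{$\Sigma$ has weight at least $1$.}

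In particular $C_{K^r}\cong\PP^1$. Choose a coordinate $z$ over $K^r$ which is finite on $\Supp\bar D$, and consider the discs
\[
\Delta(c,\rho)=\{Q\in C(\bar K)\,;\ \bar v(z(Q)-c)\ge\rho\},\qquad c\in z(\Sigma),\ \rho\in\Q.
\]
If some point of $\Sigma$ has weight $1$, let $\Delta$ be a disc around it which contains no other point of $\bar D$. Otherwise let $\Delta$ be one of these discs of weight at least $1$ for which $\rho$ is maximal. We translate $z$ so that $\Delta=\Delta(0,\rho)$, and put $\zeta=z/\pi$, where $\pi\in\bar K$ and $\bar v(\pi)=\rho$.

Partition $C(\bar K)$ according to the reduction of $\zeta$ in the projective line over the residue field. We claim that each class has weight at most $1$. This is clear for the first choice of $\Delta$. For the second, the class of $\infty$ is the complement of $\Delta$, so it has weight at most $1$. A class inside $\Delta$ which meets $\Sigma$ has weight less than $1$, by the maximality of $\rho$. A class which does not meet $\Sigma$ has weight at most $1$, because $\Sigma$ has weight at least $1$.

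Let $\bar w$ be the Gauss extension of $\bar v$ with respect to $\zeta$. For $g=(\zeta-a)/(\zeta-b)$ we have
\[
\frac{dg}g=\frac{(a-b)\zeta}{(\zeta-a)(\zeta-b)}\,\frac{dz}z.
\]
The value of $\bar w$ on the coefficient is $\bar v(a-b)-\min\{0,\bar v(a)\}-\min\{0,\bar v(b)\}$. This is non-negative, and it is zero if $a$ and $b$ have different reductions. Write $\omega=h\,(dz/z)^m$. Then $\bar w(\lambda_Jh)\ge0$ for all $J$, with equality for some $J$ by Lemma \ref{forms} (1). Thus $\bar w(h)=-m\mu(v)$.

Let $K'\subset K^r$ be a finite extension of $K$ over which $z$ is defined. Let $v'$ and $w'$ be the restrictions of $\bar w$ to $K'$ and $K'(z)$. Then $w'$ is monomial and $v'/v$ is tame. By \eqref{tor} and \eqref{hur},
\[
a_{w'}(\xi\otimes\omega^q)=a_{v'}(\xi)+\frac1mw'(h)=a_v(\xi)-\mu(v).
\]
By \eqref{hur} again, $w=w'|_{K(C)}$ has the required property.
\end{proof}

\begin{lemma}\label{lift}
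Let $v$ be a divisorial valuation of $K$ with center $x\in W$. Then $\alpha(v)\ge0$. If equality holds, the closure of $x$ is an LC center of $(X,D)$. In particular $\alpha(v)>0$ if $W$ is minimal.
\end{lemma}

\begin{proof}
Let $w$ be as in Theorem \ref{key}. It suffices to find a divisorial valuation $u$ of $k(X)$ with center $x$ such that $a(u;X,D)=a_w(\res_E\Omega)$.

Let $Y\to X$ be a normal proper birational model containing $E$. The ring $\OO_w$ is a localization of a subring $\OO_{W,x}[f_1,\dots,f_l]$ of $k(E)$. Lift the $f_i$ to $\OO_{Y,E}$, and replace $Y$ by the normalized graph of $(f_i):Y\dashrightarrow(\PP^1)^l$. At the center $y$ of $w$ we then have $\OO_{E,y}=\OO_w$, so $\dim\OO_{Y,y}=2$.

Take a log resolution of $(\Spec\OO_{Y,y},\dv\Omega)$ which is not an isomorphism. The strict transform of $E$ meets exactly one exceptional curve $F$, and meets it transversally. Near the intersection point $\dv\Omega=-n(E+bF)$, so $\res_E\Omega$ has order $-nb$ there. Since $a(F;X,D)=1-b$, a multiple of $\ord_F$ serves as $u$.
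\end{proof}

\begin{remark}
In the situation of Corollary \ref{cor}, or if all residue characteristics are zero, the points of $\bar D$ become rational over a Galois extension of degree invertible on $W$. Then \eqref{hur} and \eqref{tor}, applied to the factors of each $\omega_J$, give $a_w(\xi\otimes\omega^q)\ge\alpha(v)$ for all $w$ extending $v$. So $\alpha(\ord_P)$ is the LC threshold of the fiber of $E$ over $P$, and $D_V$ is the divisor used in \cite{K1} and \cite{DH}.
\end{remark}

We shall need two well-known cases of inversion of adjunction.

\begin{lemma}\label{inv}
Let $B$ be an effective $\Q$-divisor on $Y$.

\textup{(1)} Let $Y$ be a regular excellent surface and $F\not\subset\Supp B$ a regular curve. If $B|_F$ has coefficients at most $1$, then $(Y,F+B)$ is LC along $F$.

\textup{(2)} Let $Y$ be a smooth variety over an algebraically closed field of characteristic $p>0$. Let $u_1,\dots,u_l$ $(l\ge0)$ be part of a coordinate system at a closed point $y$, and $Z=\{u_1=\dots=u_l=0\}$. If $Z\not\subset\Supp B$ and $\mult_y(B|_Z)\le1$, then $(Y,\sum\dv u_i+B)$ is LC at $y$.
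\end{lemma}

\begin{proof}
(1) Blow up a point of $F$. The crepant boundary is $F'+\beta G+B'$, where $G$ is exceptional and $\beta\le1$ is the multiplicity of $B$. Along $F'$ it satisfies the hypothesis again. At the other points of $G$ it is at most $G+B'$, which satisfies the hypothesis with $G$ in place of $F$. Every divisor over $Y$ appears after finitely many such blow-ups.

(2) Let $g$ be an equation of $\lfloor(p^e-1)B\rfloor$. Then $g|_Z$ has order less than $p^e$, so $(u_1\cdots u_l)^{p^e-1}g\notin\mathfrak m_y^{[p^e]}$ for every $e$. By Fedder's criterion the pair is $F$-pure at $y$, hence LC \cite[2.6, 3.3]{HW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from \eqref{iso} and Lemmas \ref{indep} and \ref{eff}.

(2) Let $t$ be the coordinate of $\A^1$, and put
\[
s(t)=\sum_{i=1}^Ns_it^{N-i},\qquad\mathcal M=\frac1n\dv s(t)-\sum_P\mu(\ord_P)\,(P\times\A^1).
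\]
Then $\mathcal M$ is effective, and $\mathcal M-M_V\times\A^1=\frac1n\dv(s(t)/s_N)$. Locally over $V$, the $n$-th log canonical sheaf of the pair in (2) is generated by $\theta=\xi\otimes(dt)^n/s(t)$.

Let $w$ be a divisorial valuation centered on $V\times\A^1$. If $w$ is trivial on $K$, it corresponds to a closed point of $\A^1_K$, and $a_w(\theta)>0$ because $\deg s(t)<n$. Otherwise let $v=w|_K$ and choose $i$ with $v(s_i)$ minimal. Let $F$ be the closed fiber of $\A^1_{\OO_v}$ and $H=\dv(s(t)/s_i)$. The computation which gave \eqref{tor} yields
\[
a_w(\theta)=\alpha(v)+a\bigl(w;\A^1_{\OO_v},F+\tfrac1nH\bigr).
\]
The divisor $H$ is effective, does not contain $F$, and has degree less than $n$ on $F$. So $a_w(\theta)\ge\alpha(v)$ by Lemma \ref{inv} (1), and we conclude by Lemma \ref{lift}. If $K_V$ is $\Q$-Cartier, we may drop the effective boundary, which gives the last assertion of (2).

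(3) We average many members of the family, as Tanaka does in \cite{T}. Let $k$ be the ground field. For $t\in k$ put $\beta_t(v)=v(s(t))-\min_iv(s_i)\ge0$. For fixed $v$ we have $\beta_t(v)=0$ for all but at most $N-1$ values of $t$, since the exceptions are roots of a non-zero polynomial over the residue field of $v$. We claim that there are $\epsilon>0$ and a finite subset of $k$ such that, for all $t$ outside it,
\begin{equation}\label{unif}
s(t)\neq0\quad\text{and}\quad\alpha(v)\ge\epsilon\,\beta_t(v)\ \text{ for all }v.
\end{equation}

We first find a smooth variety $Y$, proper and surjective over $V$, and a $\Q$-divisor $B$ on it with simple normal crossing support and coefficients at most $1$, with the following properties. Here $Y$ itself counts as a stratum of $B^{=1}$.

(i) Every $v$ has a divisorial extension $w$ to $k(Y)$ with $a(w;Y,B)\le\alpha(v)$.

(ii) $Y$ is covered by finitely many open sets $U$, each with an element $g\in K^*$, such that the $s_i/g$ are regular on $U$ and do not all vanish identically on any stratum of $B^{=1}|_U$.

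In case (a), let $Y\to V$ be a resolution on which $(s_1:\dots:s_N)$ is a morphism and $B=\sum_{P\subset Y}(1-\alpha(\ord_P))P$ has simple normal crossing support. Locally we take for $g$ one of the $s_i$ which divides all the others. Then $B=-\frac1n\dv(\xi/g)$, and so $a(v;Y,B)=\alpha(v)$.

In case (b), we blow up strata on a log resolution of $(X,D)$ until $E$ appears. We put $Y=E$ and define $B$ by adjunction. Then (i) is Theorem \ref{key}. The image of a stratum of $B^{=1}$ is an LC center contained in $W$, so every stratum dominates $V$. Hence (ii) holds for the inverse images of affine open subsets of $V$, with $1/g$ a common denominator of the $s_i$.

By (ii), for all but finitely many $t$ the function $h_t=s(t)/g$ vanishes identically on no stratum $Z$ of $B^{=1}|_U$. The functions $h_t|_Z$ lie in a finite-dimensional vector space $\Lambda$. The sets $\{(y,[h])\,;\ \mult_yh\ge j\}\subset Z\times\PP(\Lambda)$ are closed and decreasing, with empty intersection. So the multiplicities of the $h_t|_Z$ are bounded by an integer $\ell\ge1$ independent of $t$, of the point, and of $Z$ and $U$. By Lemma \ref{inv} (2), $(U,B^{=1}+\frac1\ell\dv h_t)$ is LC.

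Choose a rational $\gamma\in(0,1)$ such that the coefficients of $B-B^{=1}$ are at most $1-\gamma$, and put $\epsilon=\gamma/\ell$. Taking a convex combination with the LC pair $(U,\Supp B)$, we get $a(w;Y,B)\ge\epsilon\,w(h_t)$ for all $w$ centered on $U$. If $w$ extends $v$, then $w(h_t)\ge\beta_t(v)$. Together with (i) this proves \eqref{unif}.

Now take distinct $t_1,\dots,t_l$ outside the finite set, with $l\epsilon>N$, and put
\[
M'_V=\frac1l\sum_{j=1}^lM(s(t_j)).
\]
This divisor is effective and $\Q$-linearly equivalent to $M_V$. By \eqref{disc} and \eqref{unif},
\[
a(v;V,M_V'+D_V)\ge\Bigl(1-\frac N{nl\epsilon}\Bigr)\alpha(v)\ge\frac12\alpha(v).
\]
Lemma \ref{lift} completes the proof.
\end{proof}

\section{Proof of the converse}

Our examples are quotients by $G=\langle\sigma\rangle\cong\mathbb Z/p$. Yasuda \cite{Y} showed that such quotients become less singular when summands are added to the representation. Bernasconi and Koll\'ar \cite{BK} used this to construct Mori fiber spaces with non-LC bases. We use the same idea with a non-linear action and a boundary adapted to the given type. The following computation of the different is classical.

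\begin{lemma}\label{diff}
Let $G$ act faithfully on a function field $L$ over $k$. Let $v=\ord_F$ be a divisorial valuation of $L$, $v_0$ its restriction to $L^G$, and $\theta\neq0$ a pluricanonical form of $L^G$. If $v$ has trivial inertia group, then $a_{v_0}(\theta)=a_v(\theta)$. Otherwise
\[
a_{v_0}(\theta)=a_v(\theta)-(p-1)\iota,\qquad\iota=\min_{g\in L^*}v(\sigma g/g-1)>0.
\]
\end{lemma}

\begin{proof}
The first case is \eqref{hur}. In the second, let $e$ be the ramification index. Then $\OO_v=\OO_{v_0}[u]$, where either $e=p$ and $u$ is a uniformizer, or $e=1$ and $u$ is a unit generating a purely inseparable residue extension. In both cases $v(\sum_{i<p}c_iu^i)=\min_i v(c_iu^i)$ for $c_i\in L^G$. So $\iota=v(\sigma u/u-1)>0$, and the same holds for every generator of $G$. The exponent of the different is
\[
d=(p-1)\,v(\sigma u-u)=(p-1)\iota+e-1,
\]
and $a_v(\theta)-a_{v_0}(\theta)=d-(e-1)$.
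\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Write $n_j=pq_j+r_j$ and $\tau=\sum d_jr_j<1$. Choose integers $b\ge2$ and $c\ge1$ with
\[
p-2+\tau<b/c<p-1.
\]
Let $Z$ be the affine space with coordinates $x_i,y_i$ $(1\le i\le b)$ and $t_j$. Let $U=Z\times\A^2$, with coordinates $x,y$ on the second factor. We let $\sigma$ act by
\[
y_i\mapsto y_i+x_i^c,\qquad y\mapsto y+x,
\]
fixing the other coordinates. For distinct constants $\gamma_{jh}\in k$ we put
\[
F_j=x^{r_j}\prod_{h=1}^{q_j}(y^p-x^{p-1}y-\gamma_{jh}x^p)+t_j\,(x_1^cy-y_1x)^{n_j}.
\]
These polynomials are $G$-invariant and homogeneous of degree $n_j$ in $x,y$. Each is linear in $t_j$ with coprime coefficients. So they are irreducible, also over $k(Z)$, and no two are proportional.

Consider the divisor $\Delta=\sum d_j\{F_j=0\}$ on $Z\times\PP^1$. Its fiber over the origin of $Z$ has coefficient $\tau$ at the fixed point $\infty=\{x=0\}$, and each of its other coefficients is one of the $d_j$. By semicontinuity we can replace $Z$ by an invariant affine neighborhood of the origin over which $\Delta$ contains no fiber, and every fiber of $\Delta$ has coefficients at most $1$ and coefficient at most $\tau$ at $\infty$. We put
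\[
X=U/G,\qquad D=\sum d_j\dv F_j,\qquad W=Z/G.
\]
The normal variety $W$ is embedded in $X$ as the zero section of $X\to W$. The actions on $Z$ and $U$ are free in codimension 1 and preserve the standard volume forms, so $K_W$ and $K_X$ are Cartier. Over the generic point of $W$, the map $X\to W$ is a vector bundle of rank 2, and the blow-up of $W$ is a conic place of the given type.

Let $D_U$ be the pull-back of $D$, and $\tilde U\to U$ the blow-up of $Z\times\{0\}$. Then $\tilde U$ is a line bundle over $Z\times\PP^1$. The crepant boundary on it is $\tilde E+\tilde\Delta$, where $\tilde E$ is the zero section and $\tilde\Delta$ is the pull-back of $\Delta$. Let $\tilde u\in\tilde U$ be a closed point, and let $u_i$ be any local coordinates on $Z$ centered at its image. We apply Lemma \ref{inv} (2) to the $u_i$ together with a fiber coordinate of the line bundle. It shows that
\[
\Bigl(\tilde U,\ \tilde E+\tilde\Delta+\sum\dv u_i\Bigr)
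\]
is LC at $\tilde u$. If $\tilde u$ lies over $\infty$, the pair remains LC after adding $(1-\tau)\dv(x/y)$.

Let $v=\ord_F$ for a divisor $F$ over $U$, and let $v_0$ be its restriction to $k(X)$. Suppose that the inertia group is trivial. Then $a(v_0;X,D)=a(v;U,D_U)\ge0$. If the center of $v$ does not dominate $Z$, we can choose $\tilde u$ in it and a coordinate $u_1$ vanishing on its image, and the inequality is strict. Also $a(v_0;X,0)=a(v;U,0)>0$.

Suppose that the inertia group is $G$. Then the center of $v$ on $\tilde U$ is fixed pointwise, so it lies in $\{x_1=\dots=x_b=x/y=0\}$. Including the $x_i$ among the $u_i$, we get
\[
a(v;U,D_U)\ge\sum_{i=1}^bv(x_i)+(1-\tau)\,v(x/y).
\]
Taking $g=y_i$ and $g=y$ in Lemma \ref{diff} gives $\iota\le c\,v(x_i)$ and $\iota\le v(x/y)$. Hence
\[
a(v_0;X,0)\ge a(v_0;X,D)\ge\Bigl(\frac bc+1-\tau-(p-1)\Bigr)\iota>0.
\]
Thus $X$ is KLT, $(X,D)$ is LC, and every LC center dominates $W$ under $X\to W$. In particular $W$ is a minimal center.

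Finally let $v$ be the order of vanishing along $\{x_1=\dots=x_b=0\}$ on $Z$. It has log discrepancy $b$. For every polynomial $g$ we have $v(\sigma g-g)\ge v(g)+c$, so the inertia group is $G$ and $\iota\ge c$. By Lemma \ref{diff},
\[
a(v_0;W,0)\le b-(p-1)c<0.\qedhere
\]
\end{proof}

\begin{example}
The assumption that $X$ is KLT at the generic point of $W$ is superfluous in characteristic zero, but it cannot be dropped from Corollary \ref{cor} for any $p$. Let $G$ act on an ordinary elliptic curve $A$ by translation. Let $T$ be the cone over $A$ for an ample line bundle pulled back from $A/G$, and $\tilde T$ its minimal resolution. With $Z$ as above, put $X=(Z\times T)/G$. The action on $Z\times\tilde T$ is free, so its quotient is a log resolution of $X$ with one exceptional divisor, of log discrepancy $0$. Hence $(X,0)$ is LC, and its only LC center is $Z/G$, which is not LC.
\end{example}

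\begin{remark}
We have not removed the resolution hypothesis from Theorem \ref{main} (3), and we have not proved an inversion of Theorem \ref{main} (2). Our argument is tied to codimension 2 at two places. Lemma \ref{eff} uses DLT models in dimension $\operatorname{codim}W+1$, and Lemma \ref{forms} and Theorem \ref{key} use the geometry of points on a line. We do not know what should replace $p$-tameness in higher codimension.
\end{remark}

\end{document}
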